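# A short proof of quenching above the pull-in voltage for the nonlocal MEMS equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kavallaris, Lacey and Nikolopoulos proved that radially decreasing solutions of the nonlocal parabolic MEMS equation in a ball quench in finite time whenever $\lambda$ exceeds the critical value for steady states. We give a short proof that needs no pointwise estimate on the evolving solution. In terms of the square root of the forcing, the nonlocal term becomes a linear constraint, which survives weak limits. The proof works in every dimension and for all radial initial data, monotone or not.

## 1. Introduction

Let $B$ be the unit ball in $\mathbb R^N$, $N\ge1$, and let $\lambda,\alpha>0$. Consider

$$
u_t-\Delta u=\frac{\lambda}{(1-u)^2H(u)^2}\quad\text{in }B,
\qquad H(u)=1+\alpha\int_B\frac{dx}{1-u}, \tag{1}
$$

with $u=0$ on $\partial B$ and initial value $u_0\in C(\overline B)$, $0\le u_0<1$.

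By the standard local theory ([4]; [5, Theorems 2.1 and 2.2]), there is a unique maximal solution $u\in C^{2,1}(\overline B\times(0,T))$ with $0\le u<1$. If $T<\infty$, then $\max u(\cdot,t)\to1$ as $t\to T$, and $u$ is said to *quench in finite time*. By uniqueness, radial data give radial solutions.

Let $\lambda^*$ be the supremum of those $\lambda$ for which (1) has a classical steady state $w$, with $0\le w<1$ on $\overline B$. It is known to be finite [3, 4].

**Theorem.** *Let $N\ge1$ and $\alpha>0$, and let $u_0$ be radial. If $\lambda>\lambda^*$, then $u$ quenches in finite time.*

### Previous results

Guo, Hu and Wang [3] and Hui [5] proved finite-time quenching results for large $\lambda$. Guo and Kavallaris [4] did so for data close to $1$. Hui [5, Corollary 2.5] also showed that, for $\lambda>\lambda^*$, quenching occurs in finite or infinite time. The difficulty is to exclude infinite time, since (1) has no comparison principle.

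Kavallaris, Lacey and Nikolopoulos [7, Theorem 3.5] did this for radially *decreasing* $u_0$, taking $\alpha=1$. Their proof has three parts.

- **(a)** They prove the time-uniform bound $1-u\ge C_k|x|^k$ for $k>2/3$, which bounds $H(u)$ [7, Lemma 3.3]. This requires differentiating the equation and applying the maximum principle to an auxiliary function of Friedman–McLeod type [2]. That step itself needs a bound on $H(u)$, so it is placed inside a continuity argument in time.
- **(b)** An energy argument, combined with (a), produces a "weak finite-energy" steady state from any global solution.
- **(c)** Such states are excluded for $\lambda>\lambda^*$ by citing the classification of radial steady states in [4, 6]; see [7, Proposition 2.2].

The same scheme was adapted to Robin boundary conditions in [1]. The recent paper of Wei and Zhang [8] quotes the theorem in the form given in [7], and its general convergence theorem assumes that $u$ stays uniformly below $1$. I know of no proof by a different route.

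### What is new

Part (a), the longest and most delicate part, is removed. Put

$$
v=1-u,\qquad m=\frac{\sqrt\lambda}{H(u)},\qquad h=\frac mv .
$$

Then (1) becomes

$$
\Delta v=h^2-u_t,\qquad hv=m,\qquad m+\alpha\int_B h\,dx=\sqrt\lambda .
$$

The last relation is linear in $(m,h)$, so it passes to weak limits. This rules out $H(u)\to\infty$ in a few lines (Step 3 in Section 2). It also makes monotonicity unnecessary, which confirms, for radial data, an expectation stated in [7, Section 6].

In place of the classification cited in (c), we prove the one fact that is needed, using a single Lyapunov inequality (Section 3). Beyond the local theory, the proof uses only calculus, Picard iteration, the Arzelà–Ascoli theorem, weak compactness in $L^2$ and the basic convergence theorems for integrals.

Two ingredients are borrowed, and both are proved in full below. Step 1 of Section 2 is the energy argument of [5] and [7, Lemma 3.2]. Section 3 uses the Emden–Fowler variables, as in Joseph and Lundgren [6], together with the textbook Lyapunov function for a damped oscillator. The ODE facts obtained there are classical.

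### Reduction to two lemmas

We identify radial functions with functions of $r=|x|$. We write $B_r$ for the ball of radius $r$ and $\sigma=|\partial B|$, with $\sigma=2$ if $N=1$. Integrals over balls are taken with respect to $dx$.

A *profile* is a pair $(m,v)$, where $m>0$ and $v\in C^1((0,1])$ is positive, $v(1)=1$, and

$$
r^{N-1}v'(r)=m^2\int_0^r\frac{\rho^{N-1}}{v(\rho)^2}\,d\rho . \tag{2}
$$

Thus $v$ is increasing, and $\Delta v=m^2/v^2$ for $r>0$. Set

$$
\Lambda(m,v)=m^2\Big(1+\alpha\int_B\frac1v\Big)^2 .
$$

Call the profile *regular* if $v(0+)>0$. In that case (2) shows that $v'(r)/r$ and $v''(r)$ have the same finite limit at $0$, so $v\in C^2(\overline B)$. Then $1-v$ is a classical steady state with parameter $\Lambda(m,v)$. Hence

$$
\Lambda(m,v)\le\lambda^*\quad\text{for every regular profile.} \tag{3}
$$

**Lemma 1.** *If (1) has a radial solution with $T=\infty$, then there is a profile with $\Lambda(m,v)=\lambda$. If $N=1$, this profile is regular.*

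**Lemma 2.** *If $N\ge2$, then every profile with $v(0+)=0$ satisfies $\Lambda(m,v)\le\lambda^*$.*

Together with (3), these lemmas show that $T=\infty$ implies $\lambda\le\lambda^*$. This is the Theorem.

## 2. Proof of Lemma 1

**Step 1: the energy.** The positive quantity

$$
E(t)=\frac12\int_B|\nabla u|^2+\frac{\lambda}{\alpha H(u)}
$$

satisfies $E'=-\int_B u_t^2$ by (1). Hence $\int_1^\infty\!\int_B u_t^2\le E(1)$, and there are times $t_j\ge1$ with

$$
\varepsilon_j:=\int_B|u_t(\cdot,t_j)|\to0 .
$$

Put $u_j=u(\cdot,t_j)$, $v_j=1-u_j$, $m_j=\sqrt\lambda/H(u_j)$ and $h_j=m_j/v_j$. Then

$$
\Delta v_j=h_j^2-u_t(\cdot,t_j),\qquad h_jv_j=m_j,\qquad m_j+\alpha\int_B h_j=\sqrt\lambda . \tag{4}
$$

Since $u_j+v_j=1$, we have $h_j^2=u_jh_j^2+m_jh_j$. Integrating by parts gives

$$
\int_B h_j^2=\int_B u_j\,u_t(\cdot,t_j)+\int_B|\nabla u_j|^2+m_j\int_B h_j
\le\varepsilon_j+2E(1)+\frac\lambda\alpha .
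$$

So $(h_j)$ is bounded in $L^2(B)$.

**Step 2: a limit.** Integrating the first equation of (4) over $B_r$ gives

$$
\Big|\sigma r^{N-1}v_j'(r)-\int_{B_r}h_j^2\Big|\le\varepsilon_j
\qquad(0<r\le1). \tag{5}
$$

In particular $|v_j'|\le Cr^{1-N}$. Also $0<v_j\le1$. After passing to a subsequence, we may therefore assume that

- $v_j\to v$ locally uniformly on $(0,1]$, where $0\le v\le1$ and $v(1)=1$;
- $m_j\to m\ge0$;
- $h_j\rightharpoonup h$ weakly in $L^2(B)$;
- $\int_B h_j^2\to\kappa+\int_B h^2$ for some $\kappa\ge0$.

For every $\varphi\in L^2(B)$, dominated convergence gives $v_j\varphi\to v\varphi$ in $L^2(B)$. Hence $h_jv_j\rightharpoonup hv$, and (4) yields

$$
hv=m\ \text{ a.e.},\qquad m+\alpha\int_B h=\sqrt\lambda . \tag{6}
$$

**Step 3: $m$ and $v$ are positive.** Let $0<r<s\le1$. By (5),

$$
\sigma v_j'\ge\int_{B_r}h_j^2-\varepsilon_jr^{1-N}\quad\text{on }[r,s].
$$

Integrate over $[r,s]$, and use $v_j(r)>0$ and the weak lower semicontinuity of the $L^2$ norm. This gives

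$$
\sigma\,v(s)\ge(s-r)\int_{B_r}h^2 .
$$

Since $r<s$ is arbitrary,

$$
v(s)=0\quad\Longrightarrow\quad h=0\ \text{ a.e. in }B_s . \tag{7}
$$

Applying (7) to the largest zero of $v$, if there is one, shows that $h=0$ a.e. on $\{v=0\}$.

Suppose that $m=0$. Then $hv=0$, so $h=0$ a.e. on $\{v>0\}$ as well. Now (6) gives $\sqrt\lambda=0$, which is false. Hence $m>0$. By (6), $h\ne0$ a.e., so (7) shows that $v>0$ on $(0,1]$.

Thus $h=m/v$, and (6) says that $\Lambda(m,v)=\lambda$.

**Step 4: the equation.** By Step 3, $h_j=m_j/v_j\to h$ locally uniformly on $(0,1]$. Write $\int_{B_r}=\int_B-\int_{B\setminus B_r}$ in (5). It follows that $v_j'$ converges locally uniformly on $(0,1]$. So $v\in C^1((0,1])$ and

$$
\sigma r^{N-1}v'(r)=\kappa+\int_{B_r}\frac{m^2}{v^2}.
$$

This is (2), once we know that $\kappa=0$.

If $N\ge2$, then $v'\ge\kappa/(\sigma r)$. Since $v$ is bounded, $\kappa=0$.

If $N=1$, then $|v_j'|\le C$. So $v_j\to v$ uniformly on $[0,1]$, and $v(r)\le v(0)+Cr$. Since $m/v\in L^2$, this forces $v(0)>0$. Therefore $h_j\to h$ uniformly on $[0,1]$, so $\kappa=0$ and the profile is regular. ∎

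## 3. Proof of Lemma 2

Let $N\ge2$, and let $(m,v)$ be a profile with $v(0+)=0$. We show that $v=r^{2/3}$ and that $(m,v)$ is a limit of regular profiles.

**Step 1: a damped oscillator.** Write any positive solution of (2) as $r^{2/3}y(s)$, where $s=\log r$. With dots denoting $d/ds$,

$$
\ddot y+a\dot y+P'(y)=0,\qquad P'(y)=by-\frac{m^2}{y^2},
$$

where $a=N-\frac23>0$ and $b=\frac23\big(N-\frac43\big)>0$.

Let $y_*$ be the positive zero of $P'$. Normalize $P(y_*)=0$, and put $z=y-y_*$. Since $P''\ge b$,

$$
\tfrac b2z^2\le P(y)\le zP'(y).
$$

Define

$$
F=\dot y^2+(\dot y+az)^2+4P(y).
$$

Then $2bz^2\le F\le(4+4a^2/b)\big(\dot y^2+P(y)\big)$, and the equation for $y$ gives

$$
\dot F=-2a\big(\dot y^2+zP'(y)\big)\le-\gamma F,
\qquad \gamma=\frac{2a}{4+4a^2/b}.
$$

Consequently

$$
2b\,(y(s)-y_*)^2\le e^{-\gamma(s-s_0)}F(s_0)\qquad\text{for }s_0\le s. \tag{8}
$$

**Step 2: identifying $v$.** Since $v$ is increasing, (2) gives $v^2v'\ge m^2r/N$. Hence $v\ge cr^{2/3}$ for some $c>0$. Inserting this in (2) gives $0<v'\le Cr^{-1/3}$. As $v(0+)=0$, it follows that $v\le\frac32Cr^{2/3}$.

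Thus $y=r^{-2/3}v$ lies between two positive constants, and $\dot y=r^{1/3}v'-\frac23y$ is bounded. So $F$ is bounded on $(-\infty,0]$. Letting $s_0\to-\infty$ in (8) gives $y\equiv y_*$. Since $v(1)=1$, we conclude that

$$
y_*=1,\qquad v(r)=r^{2/3}.
$$

**Step 3: approximation.** With the same $m$, let $V$ be the solution of (2) on $(0,\infty)$ with $V(0)=1$, that is,

$$
V(r)=1+m^2\int_0^r\!\!\int_0^\tau\Big(\frac\rho\tau\Big)^{N-1}V(\rho)^{-2}\,d\rho\,d\tau .
$$

It exists because Picard iteration converges on every bounded interval: the kernel is at most $1$, and the iterates take values in $[1,\infty)$, where $V\mapsto V^{-2}$ is Lipschitz.

Apply (8) to $V$, with $s_0=0$ and $s\to\infty$. This gives $V(R)/R^{2/3}\to y_*=1$ as $R\to\infty$. By scaling,

$$
m_R=\frac{mR}{V(R)^{3/2}},\qquad v_R(r)=\frac{V(Rr)}{V(R)}
$$

is a regular profile for every $R>0$. As $R\to\infty$, we have $m_R\to m$ and $v_R(r)\to r^{2/3}=v(r)$ for every $r\in(0,1]$. Fatou's lemma and (3) now give

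$$
\Lambda(m,v)\le\liminf_{R\to\infty}\Lambda(m_R,v_R)\le\lambda^* .
$$

This proves Lemma 2, and with it the Theorem. ∎

## 4. Complement: the quenching point

Estimate (a) is also used in [7, Theorem 4.1] to locate the quenching point. We do not reprove that estimate, but this conclusion does not need it either. A standard comparison with the heat equation is enough. This section is not used in the proof of the Theorem.

**Proposition.** *If $u_0$ is radial and nonincreasing, and $T<\infty$, then $u(0,t)\to1$ as $t\to T$. For each $r\in(0,1)$, $u$ stays bounded away from $1$ on $\{|x|\ge r\}$ as $t\to T$.*

*Proof.* Regard $H(u)$ as a given function of time. The maximum principle then preserves radial monotonicity, so $u(0,t)=\max u(\cdot,t)\to1$.

On the half-ball $D=B\cap\{x_1>0\}$, the function $p=-u_{x_1}$ is nonnegative and satisfies

$$
p_t-\Delta p=\frac{2\lambda\,p}{(1-u)^3H(u)^2}\ge0 .
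$$

Also $p(\cdot,T/2)\not\equiv0$, because $u(\cdot,T/2)$ is positive in $B$ and vanishes on $\partial B$.

Let $q$ solve the heat equation in $D\times(T/2,\infty)$, with zero boundary values and initial value $p(\cdot,T/2)$. Then $q$ is continuous and positive there, and $p\ge q$ for $T/2<t<T$. For $|x|\ge r$ and $3T/4\le t<T$, it follows that

$$
1-u(x,t)\ge u(r/2,t)-u(r,t)
\ge\min_{3T/4\le\tau\le T}\int_{r/2}^r q(\rho e_1,\tau)\,d\rho>0 . \qquad ∎
$$
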